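\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fw}{\mathfrak w}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pri}{\operatorname{Pr}}

\begin{document}

\begin{center}
{\LARGE\bf Moonshine Cohomology\\[.5ex] and its Automorphisms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\footnotesize
ABSTRACT. We prove the conjecture of Lian and Zuckerman that the natural
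automorphisms of the Moonshine cohomology functor form the Monster. The
same is true of the degree one functor, with values in Lie algebras. More
generally, for a class of vertex operator algebras containing the Moonshine
module, every natural transformation between their BRST functors comes from a
unique homomorphism. We also find the sharp form of the Lian--Zuckerman
vanishing theorem. On modules where $Vir_+$ acts locally finitely, it holds
without unitarity unless one of the two central charges is that of a minimal
model. For a unitarizable module it holds exactly when the central charge is
at least one, and above that value we compute all the cohomology. Without local
finiteness, Moonshine cohomology can be nonzero in every degree above three.}
\end{quote}

\section{Introduction}

Three lines of earlier work lead to this paper.

1) Frenkel, Lepowsky and Meurman constructed the Moonshine vertex operator
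algebra $V$, whose automorphism group is the Monster $F_1$ \cite{FLM}.
Borcherds obtained the Monster Lie algebra by quantizing the tensor product of
$V$ with a rank two lattice algebra \cite{Bor}. This quantization has since
been applied to other algebras in place of $V$ \cite{Car}\cite{Mol}, and
Driscoll-Spittler has expressed the resulting bracket through vertex operators
\cite{DS}.

2) Semi-infinite cohomology \cite{Fe}\cite{FGZ}\cite{Vor} pairs Virasoro
modules of central charges $\kappa$ and $26-\kappa$. Resolutions of irreducible
modules were used to compute it in \cite{LZ1}\cite{BMP}. Those papers show that
minimal models give classes of unbounded degree, and \cite{BMP} contrasts this
with modules on the boundary of the Kac table. Dhillon has shown that the
pairing is a duality of suitable derived categories \cite{Dh}.

3) Lian and Zuckerman \cite{LZ} kept $V$ fixed and let the second factor vary.
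The BRST cohomology $\fM^*(O)=H^*(V\otimes O)$ is a functor from conformal
quantum operator algebras (QOAs) of central charge 2 to Batalin-Vilkovisky (BV)
algebras. Their main theorem confines it to degrees $0,1,2,3$. They deduce this
from the same statement for $H^*(P\otimes N)$, where $P$ is unitarizable of
central charge $1<\kappa<25$. Their paper ends with the conjecture that
$\operatorname{Aut}\fM^*\cong F_1$.

Our purpose is to give the vanishing theorem its sharp form and to prove the
conjecture. We know of no earlier proof. The duality in 2 suggests that $V$
should be recoverable from $\fM^*$. However, a natural automorphism of $\fM^*$
is given only on cohomology and only on algebras, and is not assumed to respect
long exact sequences. Our main task is to extract these properties from the BV
structure. The paper is arranged as follows.

In section 2, we fix notation and prove the form of Shapiro's lemma that we
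need.

In section 3, we determine the irreducible modules $P$ for which vanishing
holds (Theorem \ref{short}). This removes the unitarity hypothesis away from
the minimal central charges, and replaces $1<\kappa<25$ by the optimal range
$\kappa\geq1$ in the unitary case (Corollary \ref{range}). We assume here that
$Vir_+$ acts locally finitely. That hypothesis is not stated in \cite{LZ}, but
Theorem \ref{moon} shows that it cannot be omitted. Theorem \ref{formula} then
computes the four remaining groups.

In section 4, we prove the conjecture (Theorem \ref{monster}) as a case of a
reconstruction theorem (Theorem \ref{recon}). Both hold on the category of all
conformal QOAs, with no finiteness hypothesis, and also on the locally finite
subcategory.

\section{BRST cohomology and induced modules}

We work over $\C$. As in \cite[\S5.1]{LZ}, all algebras and modules other than
the ghosts have ghost number zero. A conformal QOA is then the same thing as a
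vertex algebra with a conformal vector, graded by integer $L_0$-eigenvalues
\cite{Li1}. The weights need not be bounded below, and homomorphisms preserve
the vacuum and the conformal vector. We write the products as $u_{(n)}v$.

A module has {\it positive energy} if $L_0$ is diagonalizable and each vector
is killed by $L_n$ for $n\gg0$ \cite[\S4]{LZ}. All our modules have positive
energy.

\begin{dfn}
A $Vir$-module, or a conformal QOA, is locally finite if
$\dim\cU(Vir_+)v<\infty$ for every vector $v$. A module is of finite type if
its weight spaces are finite dimensional and its weights lie in finitely many
sets $h+\Z_{\geq0}$.
\end{dfn}
A module is locally finite if and only if it is a union of submodules of finite
type. Vertex operator algebras, and the algebras attached to even lattices of
any signature, are locally finite.

{\it Notations: $Vir_\pm$ is spanned by the $L_n$ with $\pm n>0$. We write
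$N[k]$ for a weight space and $\Pri_kN=N[k]^{Vir_+}$ for its primary vectors.
The Verma module is $M(\kappa,h)$, its irreducible quotient is $L(\kappa,h)$,
and $M(\kappa)=M(\kappa,0)/M(\kappa,1)$ is the universal Virasoro vertex
algebra. The contragredient of a module of finite type is $N^\#$. A
unitarizable module is a direct sum of unitary modules $L(\kappa,h)$.
Throughout, $r=26-\kappa$, and $P,N$ have central charges $\kappa,r$.}

The ghost space $\bigwedge$ is generated from $\one$ by odd operators
$b_n,c_n$ of weight $-n$ and degrees $-1,1$. Here
$[b_m,c_n]=\delta_{m+n,0}$, $b_n\one=0$ for $n\geq-1$, and $c_n\one=0$ for
$n\geq2$. For $M$ of central charge 26, $H^*(M)$ is the cohomology of
$\bigwedge\otimes M$ with respect to
\[
d=\sum_n c_{-n}L_n-\frac12\sum_{m,n}(m-n):c_{-m}c_{-n}b_{m+n}: .
\]
We abbreviate $c_1\one\otimes v$ to $c_1v$, and so on. The following facts are
standard.

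(a) $[d,b_0]$ is the total weight. So the cohomology is carried by weight zero,
and $b_0$ induces an operator $\Delta$ on it. Cohomology commutes with direct
limits, and short exact sequences give connecting maps $\delta$.

(b) If $M$ is of finite type, then $H^p(M)$ is dual to $H^{3-p}(M^\#)$
\cite{FGZ}.

(c) If $M$ is a conformal QOA, then $d$ is a derivation of all the products.
The product $x_{(-1)}y$ and the operator $\Delta$ make $H^*(M)$ a BV algebra,
with bracket $\{x,y\}=(-1)^{|x|}(b_{-1}x)_{(0)}y$ \cite{LZ2}. In particular
$H^1(M)$ is a Lie algebra, and
\begin{equation}\label{bracket}
\{[c_1u],[c_1v]\}=-[c_1\,u_{(0)}v]\qquad(u,v\in\Pri_1M).
\end{equation}

Moonshine cohomology is $\fM^*(O)=H^*(V\otimes O)$, and
$\fM^*(O,M)=H^*(V\otimes M)$ for an $O$-module $M$.

\subsection{Shapiro's lemma}

For $m\geq0$ put
\[
\fn_m=\bigoplus_{n>m}\C L_n,\qquad \fb_m=\C L_0\oplus\fn_m,\qquad
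\fw=\bigoplus_{n\geq-1}\C L_n,\qquad k_m=1-\frac{m(m+1)}2 .
\]
For one of these Lie algebras $\fa$, the cochain complex $C^*(\fa,Z)$ is the
exterior algebra on the $c_{-n}$ with $L_n\in\fa$, tensored with $Z$. Its
cohomology is $H^*(\fa,Z)$. We write $\Ind_\fa$ for induction to $Vir$, at the
central charge dictated by the context. For $\fa=\fw$ or $\fb_m$ it is exact
and preserves positive energy.

The next lemma is a version of the reduction theorems of
\cite{Fe}\cite{LZ1}\cite{Vor}. We give the proof because we need it without
any boundedness.

\begin{lem}\label{shapiro}
For every $Vir$-module $N$, and every module $Z$ over $\fw$ or $\fb_m$
respectively, there are natural isomorphisms
\begin{align*}
H^p(\Ind_\fw Z\otimes N)&=H^p(\fw,Z\otimes N),\\
H^p(\Ind_{\fb_m}Z\otimes N)&=H^{p-m-1}(\fn_m,Z\otimes N)[k_m]\ \oplus\
c_0H^{p-m-2}(\fn_m,Z\otimes N)[k_m].
\end{align*}
In particular the second group vanishes for $p\leq m$.
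\end{lem}
Proof: The tensor identity gives $\Ind_\fa Z\otimes N=\Ind_\fa(Z\otimes N)$.
Let $\Omega=\one$ if $\fa=\fw$, and $\Omega=c_1c_{-1}\cdots c_{-m}\one$ if
$\fa=\fb_m$. Then $\bigwedge$ is freely generated from $\Omega$ by the $c_{-n}$
with $L_n\in\fa$ and the $b_n$ with $L_n\notin\fa$. Filter the complex by $s$,
the number of these $b$'s plus the PBW degree. A term $c_{-n}L_n$ with
$L_n\notin\fa$ removes one $b$ and raises the PBW degree by at most one. Since
$\fa$ is a subalgebra, the other terms of $d$ raise neither number. So $d$
preserves this increasing, exhaustive filtration.

On the $s$-th graded piece, $d=d'+d''$. Here $d''$ preserves the number of
$b$'s, while $d'$ lowers it by one and is the Koszul differential on the span
of the $L_n\notin\fa$. For $s>0$ the differential $d'$ is exact. As the number
of $b$'s lies between $0$ and $s$, the piece is acyclic.

Thus the subcomplex $s=0$ carries all the cohomology. It is
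$C^*(\fa,Z\otimes N)\Omega$, with the action of $L_0$ shifted by the weight of
$\Omega$. For $\fa=\fb_m$, the vector $\Omega$ has degree $m+1$ and weight
$-k_m$, and the weight zero subcomplex splits according to the presence of
$c_0$. $\Box$

Two special cases are
\begin{align}
H^p(M(\kappa)\otimes N)&=H^p(\fw,N),\label{vac}\\
H^p(M(\kappa,h)\otimes N)&=H^{p-1}(Vir_+,N)[1-h]\oplus
c_0H^{p-2}(Vir_+,N)[1-h].\label{verma}
\end{align}

\subsection{Two constructions of algebras}\label{constr}

If $N$ is a $\Z$-graded $Vir$-module, then $S(N)=M(r)\oplus N$ is a conformal
QOA in which $N$ is an ideal with zero products. The remaining products are
given by the module structure and skew symmetry \cite{Li2}. This is functorial
in $N$ and preserves local finiteness.

Now let $Z$ be a $\Z$-graded $\fw$-module. The rules $\partial z=L_{-1}z$ and
$[L_\lambda z]=\sum_{j\geq0}\lambda^jL_{j-1}z/j!$ make $Z$ a module over the
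Virasoro Lie conformal algebra. Form the semidirect product, with $Z$ abelian,
and let $E(Z)$ be its enveloping vertex algebra at central charge $r$
\cite{Kac}. This is a conformal QOA. By the PBW theorem, $Z$ generates the
symmetric algebra $\operatorname{Sym}Z$ under the product $x_{(-1)}y$, with
$\fw$ acting by derivations, and
\begin{equation}\label{pbw}
E(Z)=\Ind_\fw\operatorname{Sym}Z\quad\mbox{as a $Vir$-module.}
\end{equation}

\section{Vanishing Theorems}

Call $L(\kappa,h)$ {\it short} if the maximal proper submodule of
$M(\kappa,h)$ is zero or a Verma module. Call $\kappa$ {\it minimal} if
$\kappa=1-6(a-b)^2/ab$ for coprime integers $a,b\geq2$. We use these known
facts (\cite{FF}\cite{FQS}; see \cite[\S2]{KR} for a summary of \cite{FF}).\\
(i) If neither $\kappa$ nor $26-\kappa$ is minimal, every $L(\kappa,h)$ is
short.\\
(ii) If $\kappa$ is minimal, the modules of the minimal model are not short.
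Every unitary $L(\kappa,h)$ with $\kappa<1$ is such a module.\\
(iii) If $\kappa>1$, then $M(\kappa)$ and the $M(\kappa,h)$ with $h>0$ are
irreducible. So a unitarizable $P$ has the form
\begin{equation}\label{decomp}
P=\Pri_0P\otimes M(\kappa)\ \oplus\ \bigoplus_{h>0}\Pri_hP\otimes M(\kappa,h).
\end{equation}

\begin{thm}\label{moon}
The groups $\fM^p(O)$ and $\fM^p(O,M)$ always vanish for $p<0$. They vanish for
$p>3$ when $O$, respectively $M$, is locally finite. For every $p>3$ there is a
conformal QOA $O$ of central charge 2 with $\fM^p(O)\neq0$.
\end{thm}

Say that $P$ {\it has the vanishing property} if $H^p(P\otimes N)=0$ for all
$p\notin\{0,1,2,3\}$ and all locally finite $N$.

\begin{thm}\label{short}
Let $\kappa\in\C$. The module $L(\kappa,h)$ has the vanishing property if and
only if it is short. A locally finite module has the vanishing property if all
its irreducible subquotients are short.
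\end{thm}
Proof: Let $P=L(\kappa,h)$ be short. By \eqref{verma}, Verma modules contribute
only in degrees $\geq1$. The long exact sequence therefore gives
$H^p(P\otimes N)=0$ for $p<0$ and all $N$. Since $P^\#=P$, duality gives
vanishing for $p>3$ when $N$ is of finite type. Direct limits give it for
locally finite $N$.

For the second assertion we may take $P,N$ of finite type. Given $K$, the
module $P$ has a finite filtration in which each factor is either irreducible
or has only weights of real part $>K$. For large $K$, factors of the second
kind contribute nothing to the weight zero complex. The assertion follows.

Conversely let $P=M(\kappa,h)/M'$ be irreducible with the vanishing property.
Apply \eqref{verma}, with the factors interchanged, to
$H^4(P\otimes M(r,k))=0$ for all $k$. We get $H^2(Vir_+,P)=0$, and dually
$H_1(Vir_-,M')=H_2(Vir_-,P)=0$. So $M'$ is a graded free $\cU(Vir_-)$-module.
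Two free generators, at levels $i$ and $j$, would give
$\pi(n-i)+\pi(n-j)\leq\pi(n)$ for the partition function $\pi$. This is
impossible because $\pi(n-1)/\pi(n)\to1$. Hence $M'$ is zero or is free on its
vector of lowest weight, and $P$ is short. $\Box$

\begin{cor}\label{range}
All locally finite modules of central charge $\kappa$ have the vanishing
property if and only if neither $\kappa$ nor $26-\kappa$ is minimal. A nonzero
unitarizable module has the vanishing property if and only if $\kappa\geq1$.
\end{cor}
Proof: Use (i)--(iii), noting that $\kappa=1$ is covered by (i). $\Box$

Proof of Theorem \ref{moon}: The first assertion follows from \eqref{decomp},
\eqref{vac} and \eqref{verma}, and the second from the corollary. For the
third, put $m=p-1$ and $N=\Ind_{\fb_m}\C v$, where $\fn_mv=0$ and $L_0v=k_mv$.
By Lemma \ref{shapiro}, $H^p(V\otimes N)=V[0]\otimes v\neq0$. This is a direct
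summand of $\fM^p(S(N))$. $\Box$

Thus Theorems 5.2 and 5.3 of \cite{LZ} need an extra hypothesis. The proof
there assumes that finitely generated positive energy modules have finite
composition series with highest weight factors, which fails for the module $N$
just used. The applications to lattices in \cite{LZ} are not affected.

\subsection{The four remaining groups}

For a module $N$ put
\[
A=\Pri_0N,\qquad B=\{y\in N[1]\ :\ L_1y\in A,\ L_ny=0\mbox{ for }n\geq2\}.
\]
Since $L_{-1}A\subset\Pri_1N$, we have a complex in degrees $0,1,2,3$:
\[
D(N):\qquad A\xrightarrow{\ L_{-1}\ }B\xrightarrow{\ L_{-1}L_1\ }B
\xrightarrow{\ L_1\ }A .
\]

\begin{thm}\label{formula}
Let $P$ be unitarizable with $\kappa>1$, and let $N$ be locally finite. Then,
naturally in $P$ and $N$,
\[
H^p(P\otimes N)=\Pri_0P\otimes H^p(D(N))\ \oplus\
\begin{cases}
\bigoplus_{h>0}\Pri_hP\otimes\Pri_{1-h}N&\mbox{if $p=1,2$,}\\
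0&\mbox{otherwise.}
\end{cases}
\]
Cocycles $a,y,y,a$ of $D(N)$ in degrees $0,1,2,3$ are represented by
\begin{equation}\label{reps}
a,\qquad c_1y+\tfrac12c_0L_1y,\qquad c_0c_1y,\qquad c_0c_1c_{-1}a .
\end{equation}
In the second summand, $u\otimes x$ is represented by $c_1u\otimes x$ for $p=1$
and by $c_0c_1u\otimes x$ for $p=2$.
\end{thm}
Proof: By \eqref{verma}, duality and direct limits,
\begin{equation}\label{dualverma}
H^p(M(\kappa,h)^\#\otimes N)=0\qquad(p\geq3,\ h\in\C).
\end{equation}
For $h>0$ the module $M(\kappa,h)$ is self dual, so \eqref{verma} gives
\begin{equation}\label{proj}
H^i(Vir_+,N)[k]=0\qquad(i\geq1,\ k<1).
\end{equation}
This accounts for the summands with $h>0$ in \eqref{decomp}. It remains to
compute $H^*(\fw,N)$.

Let $T=\C t_0\oplus\C t_1$ be the $\fb_0$-module with $t_j$ of weight $j$ and
$L_1t_1=t_0$. Then $\Ind_{\fb_0}T\supset M(\kappa,0)\supset M(\kappa,1)$. The
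quotient by $M(\kappa,1)$ has submodule $L(\kappa,0)$ and quotient
$L(\kappa,1)$. It does not split, since its weight one space $\C t_1$ is not
primary. Its dual is therefore generated in weight zero, and equals
$M(\kappa,0)$ by comparison of characters. So $\Ind_{\fb_0}T$ is an extension of
two dual Verma modules. By \eqref{dualverma} and Lemma \ref{shapiro},
$H^i(Vir_+,T\otimes N)[1]=0$ for $i\geq1$. The invariants of weight one are the
vectors $t_0\otimes y-t_1\otimes L_1y$ with $y\in B$.

Now take the long exact sequence of $t_0\otimes N\subset T\otimes N$ and use
\eqref{proj} for $k=0$. We find that $H^i(Vir_+,N)[1]=0$ for $i\geq2$, and that
\[
0\to\Pri_1N\to B\xrightarrow{\ L_1\ }A\xrightarrow{\ c_{-1}\ }
H^1(Vir_+,N)[1]\to0
\]
is exact. Write $C[k]=C^*(Vir_+,N)[k]$. We have shown that the inclusions
$A\subset C[0]$ and $B\oplus c_{-1}A\subset C[1]$ are quasi-isomorphisms.

The complex $C^*(\fw,N)[0]$ has a filtration by subcomplexes whose successive
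quotients, starting from the bottom, are
\begin{equation}\label{four}
c_1C[1],\qquad C[0],\qquad c_0c_1C[1],\qquad c_0C[0].
\end{equation}
For $a\in A$ and $y\in B$ we compute
\begin{equation}\label{diffs}
\begin{gathered}
da=c_1L_{-1}a,\qquad d(c_1y)=-c_1c_{-1}L_1y,\qquad
d(c_0c_1y)=c_0c_1c_{-1}L_1y,\\
d(c_0a)=2c_1c_{-1}a-c_0c_1L_{-1}a,\qquad
d(c_1c_{-1}a)=d(c_0c_1c_{-1}a)=0.
\end{gathered}
\end{equation}
So $A$, $c_1B$, $c_1c_{-1}A$ and their multiples by $c_0$ span a subcomplex. By
\eqref{four} it carries all the cohomology. Inside it, the expressions
\eqref{reps} with arbitrary $a,y$ span a copy of $D(N)$, with the middle
differential multiplied by $-\frac12$. The quotient $c_0A\to c_1c_{-1}A$ is
acyclic. $\Box$

\section{Moonshine cohomology and the Monster group}

Let $\cC$ be either the category of all conformal QOAs of central charge $r$,
or its full subcategory of locally finite objects. Homomorphisms of BV algebras
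preserve the unit.

\begin{thm}\label{monster}
For $r=2$ and either choice of $\cC$, the natural automorphism group of the BV
algebra valued functor $\fM^*$ is $F_1$. So is that of the Lie algebra valued
functor $\fM^1$.
\end{thm}

\begin{thm}\label{recon}
Let $U,U'$ be conformal QOAs of central charge $\kappa>1$. Assume that each is
unitarizable as a $Vir$-module, has weight zero space $\C\one$, and has no
nonzero vectors of weight one. Put $F^*=H^*(U\otimes-)$ and
$G^*=H^*(U'\otimes-)$. Then $g\mapsto g_*$ is a bijection from the set of
homomorphisms $U\to U'$ to each of the following sets:\\
(i) the natural transformations $F^*\to G^*$ of BV algebra valued functors on
$\cC$;\\
(ii) the nonzero natural transformations $F^1\to G^1$ of Lie algebra valued
functors on $\cC$.
\end{thm}

Theorem \ref{monster} is the case $U=U'=V$, since $g\mapsto g_*$ respects
composition and $\operatorname{Aut}V=F_1$ \cite{FLM}. We turn to Theorem
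\ref{recon}. A homomorphism $g$ clearly induces transformations as in (i) and
(ii). By \eqref{verma},
\begin{equation}\label{yoneda}
F^1(M(r,1-h))=\Pri_hU,\qquad G^1(M(r,1-h))=\Pri_hU'.
\end{equation}
So the action of $g_*$ on the algebras $S(M(r,1-h))$ determines $g$. Only
surjectivity remains.

From now on all modules are $\Z$-graded. The summand $M(\kappa)$ of $U$ and of
$U'$ gives a common summand $H^*(\fw,N)$ of $F^*(N)$ and $G^*(N)$, which we call
the {\it vacuum sector}.

\subsection{From algebras to modules}

\begin{lem}\label{linear}
Let $\phi:F^p\to G^p$ be a natural transformation of vector space valued
functors on $\cC$. There is a natural transformation $F^p\to G^p$ on
$Vir$-modules (locally finite ones, for the smaller $\cC$) whose value on the
module underlying any $O\in\cC$ is $\phi_O$.
\end{lem}
Proof: The space $F^p(N)$ is the kernel of $F^p(S(N))\to F^p(M(r))$, and
similarly for $G^p$. So $\phi_{S(N)}$ restricts to a natural map
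$\phi'_N:F^p(N)\to G^p(N)$.

Given $O$, let $O^+=M(r)\oplus tO[t]$ be the fibre product of $M(r)\to O$ with
the evaluation $O\otimes\C[t]\to O$ at $t=0$. It lies in $\cC$. For
$x\in F^p(O)$ consider $tx\in F^p(O^+)$. The automorphism $t\mapsto2t$ doubles
$tx$, so it doubles $\phi(tx)$. Hence $\phi(tx)=ty$ for some $y\in G^p(O)$.
Evaluation at $t=1$ gives $y=\phi_O(x)$. The map
$O^+\to O^+/t^2O[t]=S(O)$ gives $y=\phi'_O(x)$. $\Box$

We write $\phi$ for the transformation on modules as well.

\subsection{Locally finite modules}

Consider the following modules of central charge $r$, with $T$ as in the proof
of Theorem \ref{formula}:
\[
X_0=M(r),\quad X_1=(\Ind_{\fb_0}T)/\langle L_{-1}t_0\rangle,\quad
X_2=M(r,1),\quad X_3=M(r,0).
\]
By their presentations, $\Hom(X_p,N)$ is the space of $p$-cocycles of $D(N)$.
Let $e_p\in H^p(D(X_p))$ be the class corresponding to the identity. The $X_p$
have no negative weights, and $U[1]=U'[1]=0$. So Theorem \ref{formula} gives
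\[
F^p(X_p)=G^p(X_p)=H^p(D(X_p))=\C e_p\neq0,
\]
the last equality being immediate because $\dim A,\dim B\leq1$. Any natural
$\phi:F^p\to G^p$ thus multiplies $e_p$ by a scalar $\lambda_p$. By naturality,
{\it $\phi$ is multiplication by $\lambda_p$ on the degree $p$ vacuum sector of
every locally finite module.}

\begin{pro}\label{lie}
Let $\phi:F^1\to G^1$ be a natural Lie algebra homomorphism on $\cC$. There is
a map $g:U\to U'$, either zero or a homomorphism of conformal QOAs, such that
$\phi=g_*$ on all locally finite modules.
\end{pro}
Proof: By \eqref{yoneda}, $\phi$ defines linear maps $\Pri_hU\to\Pri_hU'$. By
\eqref{decomp} they extend to a $Vir$-module map $g$, and $g\one=\lambda_1\one$.
Every vector $x\in\Pri_{1-h}N$ is the image of the generator of $M(r,1-h)$. So
$\phi[c_1u\otimes x]=[c_1\,gu\otimes x]$ for $u\in\Pri_hU$. By Theorem
\ref{formula}, $\phi=g_*$ on locally finite modules.

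Let $u\in\Pri_hU$ and $v\in\Pri_{h'}U$, and put
\[
w_n=g(u_{(n)}v)-(gu)_{(n)}(gv).
\]
We claim that every $w_n$ is zero. If not, let $s$ be the largest index with
$w_s\neq0$. For $m>0$ we have $L_mw_n=((h-1)(m+1)-n)w_{n+m}$. So $w_s$ is
primary, of weight $l=h+h'-s-1$.

We isolate $w_s$ by means of a lattice algebra. (The use of lattices to realize
prescribed orders of locality goes back to Roitman \cite{Ro}.) Let $\Gamma$
have basis $\epsilon_1,\epsilon_2,\eta_1,\eta_2$, with
$(\epsilon_i,\eta_j)=\delta_{ij}$ and
$(\epsilon_i,\epsilon_j)=(\eta_i,\eta_j)=0$. Then $O=V_\Gamma\otimes M(r-4)$ is
locally finite of central charge $r$. Put
\[
\alpha=\epsilon_1+(1-h)\eta_1,\qquad\beta=\epsilon_2+(1-h')\eta_2+s\eta_1 .
\]
The vectors $x=e^\alpha$, $y=e^\beta$, $z=e^{\alpha+\beta}$ are primary of
weights $1-h$, $1-h'$, $1-l$. Since $(\alpha,\beta)=s$, we have
$x_{(-n-1)}y=0$ for $n<s$, and $x_{(-s-1)}y=\pm z$. Now $\phi=g_*$ preserves the
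bracket of $[c_1u\otimes x]$ and $[c_1v\otimes y]$. By \eqref{bracket} this
says that
\[
0=\Big[c_1\sum_nw_n\otimes x_{(-n-1)}y\Big]=\pm[c_1w_s\otimes z]
\quad\mbox{in }G^1(O).
\]
If $l>0$ this contradicts Theorem \ref{formula}. If $l=0$, the same theorem
gives $z\in L_{-1}O$. This is false too, because $z$ has the lowest weight among
vectors of lattice degree $\alpha+\beta$. The claim is proved.

Taking $u=\one$ and $n=-1$ gives $gv=\lambda_1gv$. So either $g=0$, or
$\lambda_1=1$ and $g$ preserves the vacuum and the conformal vector. Assume the
latter. For fixed primary $u$, the vectors $v$ satisfying
$g(u_{(n)}v)=(gu)_{(n)}(gv)$ for all $n$ form a $Vir$-submodule, by the
commutator formula. It contains the primary vectors, so it is $U$. The vectors
$u$ satisfying this identity for all $v$ and $n$ form a subalgebra. It contains
the primary vectors and the conformal vector, so it is $U$ as well. $\Box$

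\begin{pro}\label{bv}
Let $\phi:F^*\to G^*$ be a natural BV algebra homomorphism on $\cC$. There is a
homomorphism $g:U\to U'$ such that $\phi=g_*$, in all degrees, on all locally
finite modules.
\end{pro}
Proof: Since $e_0$ is the unit, $\lambda_0=1$. Let $y,a$ generate $X_2,X_3$. By
\eqref{reps} and \eqref{diffs},
\[
\Delta e_1=\tfrac12[t_0],\qquad\Delta e_2=[c_1y],\qquad
\Delta e_3=[c_1c_{-1}a]=\tfrac12[c_0c_1L_{-1}a].
\]
These classes are nonzero by Theorem \ref{formula}. As $\phi$ commutes with
$\Delta$, all the $\lambda_p$ equal 1. Proposition \ref{lie} now gives a
homomorphism $g$ with $\phi=g_*$ in degree one, and $\phi=g_*$ on the vacuum
sector.

The remaining classes have degree two and come from the modules $M(r,1-h)$ with
$h\geq2$. For an irreducible summand $P$ of $U'$, the group $H^1(Vir_+,P)$ is
dual to $H_1(Vir_-,P)$. The latter is zero for a Verma module, and lies in
weight one for $M(\kappa)$. So $H^1(Vir_+,U')[h]=0$. By \eqref{verma}, $\Delta$
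is then injective on $G^2(M(r,1-h))$, and degree two follows from degree one.
$\Box$

This proves Theorem \ref{recon} for the locally finite category.

\subsection{Arbitrary modules}

Let $\cC$ now be the category of all conformal QOAs. There is cohomology in
infinitely many degrees. We shall reach it by dimension shifting, after
realizing a connecting map as multiplication by a class of degree one.

For $m\geq1$ let $Q_m=\cU(\fw)\otimes_{\cU(\fb_m)}\C q$, where $\fb_mq=0$. Let
$K_m$ be the kernel of the map $Q_m\to\C$ to the trivial module with
$q\mapsto1$. We have an exact sequence
\[
0\to\Ind_\fw K_m\to\Ind_{\fb_m}\C q\to M(r)\to0 .
\]
The middle term has no cohomology in degrees $\leq m$, by Lemma \ref{shapiro}.
So both $F^1(\Ind_\fw K_m)$ and $G^1(\Ind_\fw K_m)$ are spanned by the vacuum
sector class
\[
\theta_m=\delta e_0=[dq].
\]

\begin{lem}\label{degone}
In Proposition \ref{lie}, we have $\phi=g_*$ on $F^1(N)$ for every module $N$.
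\end{lem}
Proof: Put $\psi=\phi-g_*$. Sending $q$ to the generator $a$ of $M(r,0)$ gives
a map $\Ind_\fw K_m\to M(r,1)$. It takes $\theta_m$ to the nonzero class
$[c_1L_{-1}a]$, so it is injective on $G^1$. Hence $\psi(\theta_m)=0$.

By \eqref{verma}, the summands of $F^1(N)$ other than the vacuum sector come
from Verma modules. So consider a weight zero cocycle
$\xi=\sum_{n\geq-1}c_{-n}x_n$ of $C^1(\fw,N)$. The vector $x_0=b_0\xi$ is
$\fw$-invariant. Let $N'$ be the pushout of the map $M(r)\to N$ with
$\one\mapsto x_0$ and the embedding $M(r)\to X_1$ with $\one\mapsto\frac12t_0$.
Then $N\subset N'$ and $N'/N=M(r,1)$. Since $G^0(M(r,1))=0$, the map
$G^1(N)\to G^1(N')$ is injective. It therefore suffices to work in $N'$.

There the class $[\xi]-e_1$ is represented by a cocycle $\sum c_{-n}x'_n$ with
$x'_0=0$. Choose $m\geq1$ with $x'_n=0$ for $n>m$. The rule $L_nv=x'_n$ makes
$N'\oplus\C v$ a $\fw$-module in which $\fb_mv=0$. The map $q\mapsto v$ sends
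$K_m$ into $N'$, and the induced map $\Ind_\fw K_m\to N'$ sends $\theta_m$ to
$[\xi]-e_1$. Since $\psi$ kills $\theta_m$ and $e_1$, it kills $[\xi]$. $\Box$

If $\phi\neq0$, it follows that $g\neq0$. This proves part (ii) of Theorem
\ref{recon}.

\begin{lem}\label{stable}
A natural BV algebra homomorphism $\phi:F^*\to G^*$ commutes with the
connecting maps of every exact sequence of modules
$\Sigma:\ 0\to N_1\to N_2\to N\to0$.
\end{lem}
Proof: Fix $p\geq0$ and $m\geq p+1$, and drop the subscript from
$Q_m,K_m,\theta_m$. By Proposition \ref{bv} and Lemma \ref{degone},
$\phi(\theta)=\theta$. First consider the sequence
\[
\Sigma_0:\quad0\to\Ind_\fw(K\otimes N)\to\Ind_\fw(Q\otimes N)\to\Ind_\fw N\to0 .
\]
By \eqref{pbw}, its terms are direct summands of the algebras in the diagram
\[
E(K\oplus N)\to E(Q\oplus N)\to E(N),
\]
and its maps are restrictions of these homomorphisms. The second homomorphism
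sends $q$ to $\one$. If $\xi$ represents $x\in F^p(\Ind_\fw N)$, then
$q_{(-1)}\xi$ is a lift of $\xi$ to the middle term, and
$d(q_{(-1)}\xi)=(dq)_{(-1)}\xi$. Hence
\[
\delta x=\theta\cdot x\quad\mbox{in }F^*(E(K\oplus N)),
\]
and similarly for $G^*$. By Lemma \ref{linear}, $\phi$ respects the summands.
So $\phi(\delta x)=\theta\cdot\phi(x)=\delta\phi(x)$ for $\Sigma_0$.

Let $R$ be the fibre product of $N_2\to N$ with the composite
$\Ind_\fw(Q\otimes N)\to\Ind_\fw N\to N$. The surjections
$\Ind_{\fb_m}R\to R\to\Ind_\fw N$ define an exact sequence
\[
\Sigma_1:\quad0\to R'\to\Ind_{\fb_m}R\to\Ind_\fw N\to0,
\]
which maps to both $\Sigma_0$ and $\Sigma$. The tensor identity gives
$\Ind_\fw(Q\otimes N)=\Ind_{\fb_m}N$. So by Lemma \ref{shapiro}, the middle
terms of $\Sigma_0$ and $\Sigma_1$ have no cohomology in degrees $p$ and $p+1$.
It follows that $G^{p+1}(R')\to G^{p+1}(\Ind_\fw(K\otimes N))$ is bijective.
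Thus $\phi\delta=\delta\phi$ holds in degree $p$ for $\Sigma_1$. By naturality
it holds for $\Sigma$ on the image of $F^p(\Ind_\fw N)\to F^p(N)$.

This last map is onto. Indeed, \eqref{decomp} shows that $U=\Ind_\fw Z$ for a
$\fw$-module $Z$. By Lemma \ref{shapiro}, each class of $F^p(N)$ is represented
in $C^p(\fw,Z\otimes N)$, and this complex is also a subcomplex of
$\bigwedge\otimes U\otimes\Ind_\fw N$. $\Box$

The $\Z$-graded positive energy modules of central charge $r$ are closed under
submodules, quotients and direct sums. So they form a Grothendieck category,
which has enough injectives.

\begin{lem}\label{inj}
If $I$ is injective in this category, then $H^i(Vir_+,I)=0$ for $i\geq1$, and
$H^p(\fw,I)=0$ for $p\geq2$.
\end{lem}
Proof: Each $\fn_j$ is an ideal of $Vir_+$. Let $J_j$ be the span of the
homogeneous linear maps $\cU(Vir_+/\fn_j)\to I$. It is a $\fb_0$-module, with
$(L_nf)(u)=f(uL_n)$ for $n>0$ and with $L_0$ acting by the degree. Being
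coinduced, it has no higher cohomology over $Vir_+/\fn_j$. Put
$J=\bigcup_jJ_j$. Then $C^*(Vir_+,J)=\bigcup_jC^*(Vir_+/\fn_j,J_j)$ is exact in
positive degrees.

The rule $v\mapsto(u\mapsto uv)$ embeds $I$ in $J$. By injectivity, the
canonical map $\Ind_{\fb_0}I\to I$ extends to $\Ind_{\fb_0}J$. So $I$ is a
direct summand of $J$ as a $\fb_0$-module, which gives the first assertion.

Consequently the two lowest terms of \eqref{four}, for $N=I$, form a subcomplex
whose cohomology is that of $L_{-1}:\Pri_0I\to\Pri_1I$, in degrees 0 and 1.
This map is onto, because every map $M(r,1)\to I$ extends to $M(r,0)$. So the
subcomplex has cohomology only in degree zero. The quotient is the same complex
shifted by one, and the second assertion follows. $\Box$

Proof of Theorem \ref{recon}(i): Take $g$ from Proposition \ref{bv} and put
$\psi=\phi-g_*$. It vanishes on locally finite modules, and it commutes with
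connecting maps by Lemma \ref{stable}. We show by induction on $p$ that it
vanishes on every $F^p(N)$. There is nothing in negative degrees. Classes of
degree zero come from $X_0$, and degree one is Lemma \ref{degone}.

Let $p\geq2$, and embed $N$ in an injective $I$. By \eqref{vac} and
\eqref{verma}, $F^p(N)$ is naturally the direct sum of $H^p(\fw,N)$ and the
spaces
\[
\Pri_hU\otimes H^{p-1}(Vir_+,N)[1-h],\qquad
\Pri_hU\otimes c_0H^{p-2}(Vir_+,N)[1-h]\qquad(h\geq2).
\]
For $p=2$, summands of the last kind come from Verma modules, so $\psi$ kills
them. A class $x$ in any other summand maps to zero in $F^p(I)$, by Lemma
\ref{inj}. So $x=\delta y$ with $y\in F^{p-1}(I/N)$, and
$\psi(x)=\delta\psi(y)=0$. $\Box$

\subsection{Remarks}

1. Theorem \ref{recon} shows that the Lie algebra valued functor $\fM^1$
determines $V$ up to isomorphism, among the algebras allowed there. Also, $V$
is simple with finite dimensional weight spaces, so its endomorphisms are
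invertible. Hence every natural endomorphism of $\fM^*$ is already an element
of the Monster.

2. The hypothesis on weight one cannot be dropped from Theorem \ref{recon}(ii).
Let $U$ be a Heisenberg vertex operator algebra of rank at least two, and let
$0\neq j\in U[1]$. Consider the natural map $x\mapsto x+[c_1j]\cdot\Delta x$ on
$F^1$. It is invertible, since $\Delta$ kills the added term. That term is
central, because $j_{(0)}=0$. It vanishes when $x$ is a bracket, because
$\Delta$ is a derivation of the bracket and $\{F^0,-\}=0$. So this map is a
natural Lie algebra automorphism. By Theorem \ref{formula} it moves $e_1$ out
of the vacuum sector, so it is not induced by an automorphism of $U$.

\begin{thebibliography}{99}
\footnotesize
\bibitem{Bor} R. Borcherds, Monstrous moonshine and monstrous Lie
superalgebras, Invent. Math. 109 (1992).
\bibitem{BMP} P. Bouwknegt, J. McCarthy and K. Pilch, BRST analysis of physical
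states for 2D (super) gravity coupled to (super) conformal matter,
hep-th/9110031.
\bibitem{Car} S. Carnahan, Generalized Moonshine IV: Monstrous Lie algebras,
arXiv:1208.6254.
\bibitem{Dh} G. Dhillon, Semi-infinite cohomology and the linkage principle for
$W$-algebras, arXiv:1905.06477.
\bibitem{DS} T. Driscoll-Spittler, Vertex operator expressions for Lie algebras
of physical states, arXiv:2408.07597.
\bibitem{Fe} B. Feigin, The semi-infinite homology of Kac-Moody and Virasoro
Lie algebras, Russian Math. Surveys 39 (1984).
\bibitem{FF} B. Feigin and D. Fuchs, Verma modules over the Virasoro algebra,
Lecture Notes in Math. 1060 (1984).
\bibitem{FGZ} I. Frenkel, H. Garland and G. Zuckerman, Semi-infinite cohomology
and string theory, Proc. Natl. Acad. Sci. USA 83 (1986).
\bibitem{FLM} I. Frenkel, J. Lepowsky and A. Meurman, {\it Vertex Operator
Algebras and the Monster}, Academic Press, 1988.
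\bibitem{FQS} D. Friedan, Z. Qiu and S. Shenker, Details of the non-unitarity
proof for highest weight representations of the Virasoro algebra, Commun. Math.
Phys. 107 (1986).
\bibitem{Kac} V. Kac, {\it Vertex Algebras for Beginners}, 2nd ed., AMS, 1998.
\bibitem{KR} K. Kyt\"ol\"a and D. Ridout, On staggered indecomposable Virasoro
modules, arXiv:0905.0108.
\bibitem{Li1} H. Li, Local systems of vertex operators, vertex superalgebras
and modules, J. Pure Appl. Algebra 109 (1996).
\bibitem{Li2} H. Li, Symmetric invariant bilinear forms on vertex operator
algebras, J. Pure Appl. Algebra 96 (1994).
\bibitem{LZ1} B. Lian and G. Zuckerman, Semi-infinite homology and 2D gravity
I, Commun. Math. Phys. 145 (1992).
\bibitem{LZ2} B. Lian and G. Zuckerman, New perspectives on the BRST-algebraic
structure of string theory, Commun. Math. Phys. 154 (1993).
\bibitem{LZ} B. Lian and G. Zuckerman, Moonshine cohomology, q-alg/9501015.
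\bibitem{Mol} S. M\"oller, Natural construction of ten Borcherds-Kac-Moody
algebras associated with elements in $M_{23}$, arXiv:1905.09629.
\bibitem{Ro} M. Roitman, Combinatorics of free vertex algebras, J. Algebra 255
(2002).
\bibitem{Vor} A. Voronov, Semi-infinite homological algebra, Invent. Math. 113
(1993).
\end{thebibliography}

\end{document}
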